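# Quark Orbital Angular Momentum in the Nucleon to All Orders in the Chiral Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbital angular momentum of each quark flavor in the nucleon is studied in the static chiral quark model, with any number of pions and no expansion in the coupling. We prove that the orbital angular momentum of the pion cloud, which equals $\bar d-\bar u$, is positive at every coupling, for every nodeless quark orbit and every bare $\Delta$–$N$ splitting $\delta\ge0$. The chiral potential term in the $u-d$ orbital angular momentum is proved to be negative and is bounded on both sides. The main bounds are saturated in weak-coupling limits. At first order the potential term is also given for all octet and decuplet baryons with broken SU(3).

## I. Introduction

The EMC measurement [1] showed that quark spins supply only part of the proton spin. In the decomposition [2]

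$$\frac12=\frac12\Delta\Sigma+\sum_q\langle L_z\rangle_{q+\bar q}+\langle J_z\rangle_G , \tag{1}$$

the chiral quark model [3] assigns the remainder to orbital motion produced by Goldstone boson emission. Song [4] calculated this motion for each flavor in the octet and decuplet baryons. His quarks radiate independently, to first order in a splitting probability $a$, and a free factor $\kappa$ divides the orbital angular momentum among the products. In the proton the total is positive, and $\bar d>\bar u$.

Later work found that the orbital angular momentum equals $\bar d-\bar u$ in the pion cloud and unquenched quark models [5], and extended the calculation to five-quark components [6]. These treatments keep one meson or one pair. Beyond that approximation even the sign is not evident, because the $N\pi$ and $\Delta\pi$ components orbit in opposite directions [7]. For the cloudy bag Hamiltonian [8] there are rigorous bounds on the number of pions [9], but they do not fix this sign.

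The flavor difference $L_{u-d}=\langle L_z\rangle_{u+\bar u}-\langle L_z\rangle_{d+\bar d}$ poses a second problem. With the parameters of [4] it lies between $-0.09$ and $0.06$ for all $\kappa$, whereas recent lattice ensembles give $-0.41$ to $-0.48$ [10]. The isovector spin sum rule contains an extra term [11], which Kim, Won and Weiss [12] identified as a chiral potential term. They evaluated it for a classical hedgehog field at large $N_c$ and found it negative, analytically so for the valence level.

Here we determine both signs, with explicit bounds, for three colors and a fully quantized pion field. We know of no earlier result of this kind at arbitrary coupling. Section II defines the model and establishes a positivity property of its ground state. Section III derives the main results, Eqs. (20)–(22). Other baryons and magnetic moments are treated in sections IV and V, and section VI discusses the scope of the results.

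## II. Chiral Quark Model

### (a) Hamiltonian

Quarks of mass $M$ are confined by a flavor-independent scalar potential and coupled to pions through $\mathcal L_I=-ig\bar\psi\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi\,\psi$, with $g>0$. We make three assumptions.

(i) The quarks stay in one normalized orbit $(f_0\chi,\ if_1\boldsymbol\sigma\cdot\hat{\mathbf r}\chi)$, with smooth, rapidly decreasing $f_0,f_1\ge0$ and $f_0f_1\not\equiv0$. Their spin-isospin state is symmetric. The bare $\Delta$ lies $\delta\ge0$ above the bare nucleon.

(ii) The pions have mass $m_\pi>0$ and no self-interaction. Their number and the size of $g$ are unrestricted.

(iii) As in [4], the angular momentum of the valence orbit is counted as spin. The quark and antiquark of a pion share its orbital angular momentum equally. The source does not recoil, which corresponds to $\kappa=1/2$.

For a one-quark matrix $A$, let $G[A]$ be its sum over the three quarks, and put $G^{i\alpha}=G[\sigma^i\tau^\alpha]$. Define

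$$\rho_1=2gf_0f_1,\qquad \rho_2=\tfrac12 g\,r\,(f_0^2+f_1^2),$$

$$\pi_n^{i\alpha}=\int d^3r\,\rho_n\,\hat r^i\pi^\alpha=\int_0^\infty dk\,v_n(k)\,[b_{i\alpha}(k)+b^\dagger_{i\alpha}(k)],$$

where $b_{i\alpha}$ annihilates a P-wave pion of energy $\omega=\sqrt{k^2+m_\pi^2}$. Then

$$H=\delta\,\Pi_\Delta+\int dk\,\omega\,b^\dagger_{i\alpha}b_{i\alpha}-G^{i\alpha}\pi_1^{i\alpha}, \tag{2}$$

with $\Pi_\Delta$ the projector on the bare $\Delta$. This has the form of the cloudy bag Hamiltonian [8]. It includes spin-flip and nonflip emission, as well as pion exchange between quarks.

We will need the kernels

$$K_n(t)=\int dk\,v_1v_ne^{-\omega t}=\frac13\int d^3r\,d^3r'\,\rho_1(r)\rho_n(r')\,\hat{\mathbf r}\cdot\hat{\mathbf r}'\,D(|\mathbf r-\mathbf r'|,t), \tag{3}$$

where $D$ is the Euclidean pion propagator. Since $D$ decreases with distance, pairing $\mathbf r'$ with $-\mathbf r'$ shows that $K_n(t)>0$. Two positive constants follow:

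$$a=4\int_0^\infty t\,K_1\,dt,\qquad C=8\int_0^\infty K_2\,dt. \tag{4}$$

At weak coupling $a$ is the probability of $u_\uparrow\to d_\downarrow\pi^+$, the parameter of [4]. Here it may be arbitrarily large.

### (b) Orbital operators

In a spin-up proton write $\Delta\Sigma=\langle G[\sigma^z]\rangle$ and $g_A=\Delta u-\Delta d=\langle G^{z3}\rangle$. Conservation of $J_z$ gives the orbital angular momentum of the cloud as

$$L\equiv-i\epsilon^{zij}\int dk\,\langle b^\dagger_{i\alpha}b_{j\alpha}\rangle=\tfrac12(1-\Delta\Sigma). \tag{5}$$

The angular momentum of a flavor combination $Q$ in (1) is the moment of the symmetric part of $T^{\mu\nu}=\frac i2\bar\psi Q\gamma^\mu\overleftrightarrow\partial{}^\nu\psi$. The Dirac equation gives

$$T^{k0}=T^{0k}+\tfrac12\big[\nabla\times\psi^\dagger Q\boldsymbol\Sigma\psi\big]^k+\tfrac{ig}2\,\bar\psi\Sigma^k[\boldsymbol\tau\cdot\boldsymbol\pi,Q]\psi .$$

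The first two terms yield the canonical orbital and spin parts. The third adds the potential term of [12],

$$\hat L^Q_{\rm pot}=\frac{ig}4\int d^3r\,\bar\psi(\mathbf r\times\boldsymbol\Sigma)_z[\boldsymbol\tau\cdot\boldsymbol\pi,Q]\psi. \tag{6}$$

It vanishes for $Q=1$. For $Q=\tau^3$ and the orbit (i), its expectation value is

$$L_{\rm pot}=\epsilon^{zij}\epsilon^{3\alpha\beta}\langle G^{i\alpha}\pi_2^{j\beta}\rangle. \tag{7}$$

Every pion contributes equally to $u+\bar u$ and $d+\bar d$, so

$$\langle L_z\rangle_{u+\bar u}=\tfrac12(L+L_{\rm pot}),\qquad \langle L_z\rangle_{d+\bar d}=\tfrac12(L-L_{\rm pot}). \tag{8}$$

### (c) Positivity of the ground state

Label the one-quark states $x=1,\dots,4$ in the basis [13]

$$\frac{u_\uparrow+d_\downarrow}{\sqrt2},\quad \frac{i(u_\uparrow-d_\downarrow)}{\sqrt2},\quad \frac{i(d_\uparrow+u_\downarrow)}{\sqrt2},\quad \frac{d_\uparrow-u_\downarrow}{\sqrt2}.$$

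Spin and isospin rotations now act as real SO(4) matrices. The interchange of spin with isospin is a reflection, so $H$ is O(4) invariant. The nine matrices $\sigma^i\tau^\alpha$ span the real symmetric traceless matrices. The bare nucleon states $\Phi_e$ are the symmetrizations of $\sum_x|e\,x\,x\rangle$.

We adapt the positivity and loop-counting methods used for quantum spin systems [14], and rely on two standard theorems:

- A finite-dimensional system coupled linearly to massive bosons, with square-integrable form factors, has a ground state [15].
- Suppose $e^{-tH}$ maps nonzero nonnegative wave functions to strictly positive ones. Then a ground state, if it exists, is unique and strictly positive [16].

Choose the mode phases so that $v_1\ge0$, and drop modes with $v_1=0$. Add a tenth boson, with the same $\omega$ and $v_1$, coupled to $G[1]=3$. It is an independent displaced oscillator and changes no observable. For the moment, also allow unsymmetrized quark states.

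The ten matrices $1,\sigma^i\tau^\alpha$ are orthonormal under $\frac14{\rm tr}\,AB$. So are

$$T_{xx}=2|x\rangle\langle x|,\qquad T_{xy}=\sqrt2\,\big(|x\rangle\langle y|+|y\rangle\langle x|\big)\quad(x<y).$$

An orthogonal change of boson variables therefore turns the interaction into

$$-\sum_{x\le y}G[T_{xy}]\int dk\,v_1\,(b_{xy}+b_{xy}^\dagger). \tag{9}$$

On symmetric states $\Pi_\Delta=1-\frac16\sum_{\rm pairs}\sum_{x,y}|xx\rangle\langle yy|$, and we use this expression on the larger space. All off-diagonal elements of $H$ are then nonpositive, so every term in the Dyson series of $e^{-tH}$ is nonnegative.

Picture a boson $xy$ as an edge joining the labels $x$ and $y$. The interaction moves a quark along an edge while creating or removing that edge. It conserves, modulo two, the number of occurrences of each label among quarks and edge ends. The labels occurring an odd number of times form a set of size one or three. This defines eight sectors.

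Each sector is connected, as the following moves show.

1. Bring all quarks to label 1 by creating edges.
2. Replace each edge $xy$ that avoids 1 by $1x$ and $1y$, through the moves $1\to x\to y\to1$.
3. Remove edges $11$ directly. Remove pairs of edges $1x$ by going out and back.

What remains is a subset of $\{12,13,14\}$ fixed by the sector. The momentum of a remaining boson can be changed by removing it on the way out and creating it on the way back. Thus $e^{-tH}$ has the required strict positivity within each sector.

Let $P$ project on the ground level, of energy $E$. Suppose the sector $\{1,2,3\}$ contained a ground state. By positivity, $P$ would not annihilate the symmetrized bare state $|123\rangle$. A rotation by $45^\circ$ in the 2–3 plane takes this state to a multiple of the symmetrized $|122\rangle-|133\rangle$. Applying $P$ would give a ground state in sector $\{1\}$ that is odd under $2\leftrightarrow3$. That contradicts uniqueness and positivity in this sector.

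Hence there are exactly four ground states,

$$\Psi_e=P\Phi_e/\|P\Phi_e\|, \tag{10}$$

and $\Psi_e$ is strictly positive in sector $\{e\}$. They are symmetric in the quarks and form an O(4) vector. They are the physical nucleon.

## III. Quark Orbital Motion

### (a) Exact flavor decomposition

Every O(4)-invariant tensor is a linear combination of products of Kronecker deltas [17]. For symmetric traceless $A$ and $B$ it follows that

$$\langle\Psi_{e'}|G[A]e^{-t(H-E)}G[B]|\Psi_e\rangle=\Big[w_0(t)\tfrac14{\rm tr}AB+w_+(t)AB+w_-(t)BA\Big]_{e'e}. \tag{11}$$

Take $A=T_{13}$ and $B=T_{23}$. The element $(e',e)=(1,2)$ is $2w_+$, and the element $(2,1)$ is $2w_-$. Each is a matrix element of $e^{-t(H-E)}$ between nonzero nonnegative vectors of one sector, namely $\{3\}$ and $\{1,2,3\}$. Therefore

$$w_+(t)>0,\qquad w_-(t)>0\qquad(t>0). \tag{12}$$

As in static meson theory [18], commuting $b$ through $H$ gives

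$$b_{i\alpha}(k)\Psi=v_1(k)\,(H-E+\omega)^{-1}G^{i\alpha}\Psi .$$

Let $W^{i\alpha,j\beta}$ denote (11) with $A=\sigma^i\tau^\alpha$ and $B=\sigma^j\tau^\beta$. Writing the resolvents as Laplace transforms, we get

$$\int dk\,\langle b^\dagger_{i\alpha}b_{j\beta}\rangle=\int_0^\infty tK_1W^{i\alpha,j\beta}dt,\qquad \langle G^{i\alpha}\pi_2^{j\beta}\rangle=\int_0^\infty K_2\,(W^{i\alpha,j\beta}+W^{j\beta,i\alpha})\,dt .$$

Now use $\epsilon^{zij}\sigma^i\sigma^j=2i\sigma^z$ and its isospin analog. Let a bar denote the average over $t$ with weight $tK_1$. Each Cartesian isospin component of the cloud carries $\frac a2(\bar w_+-\bar w_-)$, and the charge-weighted orbital angular momentum is $a(\bar w_++\bar w_-)$. Hence

$$L_{\pi^+}=a\bar w_+,\qquad L_{\pi^-}=-a\bar w_-,\qquad L=3L_{\pi^0}=\tfrac{3a}2(\bar w_+-\bar w_-). \tag{13a}$$

The cloud contributions of the separate flavors are

$$L_u=L_{\bar d}=\tfrac a8(5\bar w_+-\bar w_-),\qquad L_d=L_{\bar u}=\tfrac a8(\bar w_+-5\bar w_-). \tag{13b}$$

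The potential term is

$$L_{\rm pot}=-8\int_0^\infty K_2\,(w_++w_-)\,dt<0. \tag{13c}$$

The spin-isospin interchange leaves the spin-up proton invariant. It maps $L$ to the number of $\pi^+$ minus the number of $\pi^-$. By this familiar symmetry of the static model [18], the relation of [5] holds for any number of pions:

$$L=\bar d-\bar u. \tag{14}$$

The sign of $L$ does not follow from (12), since (13a) contains a difference. To find it we first study $t=0$.

### (b) Equal-time inequalities

Consider the quark density matrix

$$R(e,e';x_1x_2x_3;y_1y_2y_3)=\langle\Psi_{e'}|\,\big(|y_1y_2y_3\rangle\langle x_1x_2x_3|\big)\,|\Psi_e\rangle\ \ge0 .$$

It is an invariant tensor, so it is a linear combination of pairings of its eight indices. Choose one pairing and give its four pairs the four different labels. All other pairings then vanish, so its coefficient equals a component of $R$. *Every coefficient is therefore nonnegative.*

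Symmetry in the $x$'s and in the $y$'s groups the pairings into the seven classes of Table I. Any equal-time quark observable used below is an average of its values in these classes, with common weights $P_c\ge0$ and $\sum_cP_c=1$. Also $P_4>0$, because the components of $\Psi_e$ without bosons contribute to it.

To evaluate a class, identify the three $x$'s with the three $y$'s in all six ways. Each identification produces an open line from $e$ to $e'$ and some closed loops. A loop has weight 4.

Suppose the open line passes through $n_+$ quarks from $x$ to $y$ and through $n_-$ quarks from $y$ to $x$. Put $n=n_++n_-$, and let the loops contain $k_1,k_2,\dots$ quarks. A matrix inserted on a quark appears as itself in the first case, as its transpose in the second, and through its trace on a loop. Since $\sigma^z$ is antisymmetric and $\sigma^z\tau^3$ is symmetric,

$$\Delta\Sigma=\langle n_+-n_-\rangle,\qquad g_A=\langle n_++n_-\rangle. \tag{15a}$$

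Next insert symmetric traceless $A$ and $B$. On a single quark of the open line they give $AB$ or $BA$, according to the direction. Each pair of distinct quarks on that line gives $AB+BA$. On a loop with $k$ quarks they give $k^2{\rm tr}AB$ in place of 4. All other placements vanish. Thus

$$w_0(0)=\Big\langle\sum_j k_j^2\Big\rangle,\qquad w_\pm(0)=\big\langle n_\pm+\tfrac12n(n-1)\big\rangle. \tag{15b}$$

For example, class 4 is the bare nucleon. Two identifications give $(n_+,n_-)=(1,0)$ and one loop, with total weight 8. The other four give $(2,1)$, with total weight 4. This reproduces $\Delta u=4/3$ and $\Delta d=-1/3$.

In general (15a) gives $\Delta u=\langle n_+\rangle$ and $\Delta d=-\langle n_-\rangle$. Since $P_4>0$,

$$\Delta u>0>\Delta d,\qquad g_A>|\Delta\Sigma| . \tag{16}$$

Each row of Table I satisfies the following three linear inequalities, so the physical nucleon satisfies them too:

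$$w_0(0)+4w_-(0)\le\tfrac{19}3+\tfrac17(37g_A-50\Delta\Sigma), \tag{17a}$$

$$w_0(0)-2w_-(0)\le\tfrac{19}5\big(\tfrac53-g_A\big), \tag{17b}$$

$$\tfrac12w_0(0)+w_+(0)\le\tfrac{11}3. \tag{17c}$$

### (c) Bounds at arbitrary coupling

Regard $\sigma^i\sigma^j$ as a matrix in the nucleon spin and the vector index. Its eigenvalues are 3 for total spin $1/2$ and 0 for total spin $3/2$. For $\sigma^j\sigma^i$ they are $-1$ and 2. The eigenvalues $c_{2J,2I}$ of $W$ are therefore

$$c_{11}=w_0+9w_++w_-,\qquad c_{13}=c_{31}=w_0-2w_-,\qquad c_{33}=w_0+4w_-. \tag{18}$$

Each has the form $\langle X|e^{-t(H-E)}|X\rangle$ with $H\ge E$, so it is nonnegative and nonincreasing in $t$. The intermediate nucleon contributes $g_A^2AB$ to (11), which gives $c_{11}(t)\ge9g_A^2$.

From (18), (17a) and $\Delta\Sigma=1-2L$,

$$9(w_+-w_-)=c_{11}+c_{13}-2c_{33}\ \ge\ 9g_A^2-2c_{33}(0)\ \ge\ \frac{189g_A^2-222g_A+34-600L}{21}. \tag{19}$$

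Averaging over $t$ and using (13a) gives

$$L\ \ge\ \frac{a\,(189g_A^2-222g_A+34)}{126+600a}. \tag{20}$$

The polynomial equals $189(g_A-1)^2+156g_A-155$. By (16), $g_A>1-2L$, so the polynomial exceeds $1-312L$. We conclude that at every coupling

$$\boxed{\,L=\bar d-\bar u\ >\ \frac{a}{126+912a}\ >\ 0\,} \tag{21}$$

For the sum $w_++w_-$, Eqs. (12) and (18) give

$$9(w_++w_-)>9w_++3w_-=c_{11}-c_{13}\ge9g_A^2-c_{13}(0).$$

In the other direction,

$$9(w_++w_-)=c_{11}-2c_{13}+c_{33}\le c_{11}(0)+\tfrac52c_{13}(0)+c_{33}(0)=9\big[\tfrac12w_0(0)+w_+(0)\big].$$

Inserting (17b) and (17c), and then using (13b) and (13c), we obtain

$$\boxed{\,w_*<-\frac{L_{\rm pot}}C\le\frac{11}3,\qquad w_*<\frac{2(L_{\bar d}-L_{\bar u})}a\le\frac{11}3\,} \tag{22}$$

where

$$w_*=\max\Big\{0,\ g_A^2-\tfrac{19}{45}\big(\tfrac53-g_A\big)\Big\}.$$

These results have the following consequences.

- **Flavor pattern.** At every coupling $L_{\pi^+}>0>L_{\pi^-}$ and $L_{\bar d}>|L_{\bar u}|$. From (8), $\langle L_z\rangle_{d+\bar d}>|\langle L_z\rangle_{u+\bar u}|$.

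- **Spin reduction.** Equation (21) gives $\Delta\Sigma<1$. Equation (17b) with $c_{13}\ge0$ gives $g_A\le5/3$.

- **Sharpness.** As $g\to0$ we have $g_A\to5/3$, $c_{11}\to25$, $c_{13}\to0$ and $c_{33}\to8e^{-\delta t}$. For $\delta=0$ this saturates (20) and the upper bounds in (22). For $\delta\to\infty$ it saturates the lower bounds in (22). The bound (21) serves to fix the sign and is numerically weak.

- **Relation to [4].** Independent first-order emission corresponds to $(w_+,w_-)=(4/3,1/3)$. Then (13b) reproduces Song's pion terms at $\kappa=1/2$. The full first-order values for $\delta=0$ are $(7/3,4/3)$. They leave his total $3a/2$ unchanged but multiply $L_{\bar d}-L_{\bar u}$ by $11/5$.

### (d) Numerical results

Take a nonrelativistic orbit, with $f_1=-f_0'/2M$ and density proportional to $e^{-r^2/r_0^2}$. Integrating (3) over $t$ and then by parts gives

$$C=\frac{g^2}{6M}\Big\langle\frac{(1+m_\pi r_{12})e^{-m_\pi r_{12}}}{4\pi r_{12}}\Big\rangle=\frac{g^2}{24\pi Mr_0}\Big[\sqrt{\tfrac2\pi}\,(1-z^2)+z^3e^{z^2/2}\,{\rm erfc}\tfrac z{\sqrt2}\Big], \tag{23}$$

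where $r_{12}$ is the distance between two quarks and $z=m_\pi r_0$.

For $M=350$ MeV, $r_0=0.6$ fm, $m_\pi=138$ MeV and $g=M/f_\pi$ with $f_\pi=92.4$ MeV, one finds $C\simeq0.127$. We have not calculated $g_A$ from (2). Taking $g_A=1.27$ as input gives $w_*\simeq1.45$ and

$$-0.47\lesssim L_{\rm pot}\lesssim-0.18 . \tag{24}$$

This interval contains the mean-field value $-0.208$ of [12]. It has the sign and size of the lattice $L_{u-d}$ [10], although the latter refers to a higher scale. With the further input $\bar d-\bar u=0.118$ [19], Eq. (8) gives

$$-0.18\lesssim\langle L_z\rangle_{u+\bar u}\lesssim-0.03,\qquad 0.15\lesssim\langle L_z\rangle_{d+\bar d}\lesssim0.30 .$$

## IV. Extension to other Baryons

With three flavors we work to first order in $g^2$. We use a common orbit and neglect baryon mass differences in the energy denominators.

For $Q$ the projector on flavor $q$, only flavor-changing mesons survive the commutator in (6). Each pair of flavors $q,q'$ then contributes as the pair $u,d$ does. Its constant is $C_{ud}=C_\pi$ or $C_{us}=C_{ds}=C_K$, given by (4) with the appropriate mass and coupling. At this order

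$$L^q_{\rm pot}=\tfrac18\sum_{q'\ne q}C_{qq'}\,\epsilon^{zij}\epsilon^{3\alpha\beta}\langle G^{i\alpha}G^{j\beta}\rangle,$$

where $\boldsymbol\tau$ acts on the doublet $(q,q')$ and the average is taken in the SU(6) state.

Let $N_q$ and $\Delta q^{(0)}$ be the valence numbers and polarizations. Terms in which both operators act on one quark give $-4(\Delta q^{(0)}-\Delta q'^{(0)})$. For two quarks of the doublet in a symmetric state,

$$(\boldsymbol\sigma_1\times\boldsymbol\sigma_2)_z(\boldsymbol\tau_1\times\boldsymbol\tau_2)_3=-(\sigma_1^z-\sigma_2^z)(\tau_1^3-\tau_2^3).$$

The exchange terms therefore sum to $-4(N_{q'}\Delta q^{(0)}-N_q\Delta q'^{(0)})$. For every octet and decuplet baryon,

$$L^q_{\rm pot}=-\frac12\sum_{q'\ne q}C_{qq'}\Big[(N_{q'}+1)\Delta q^{(0)}-(N_q+1)\Delta q'^{(0)}\Big]. \tag{25}$$

Table II lists examples. The one-quark terms depend on the restriction to a single orbit, while the exchange terms involve no excited orbits.

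Song's orbital angular momenta obey an octet sum rule, Eq. (22b) of [4], with zero on the right-hand side. The exchange terms violate it when SU(3) is broken:

$$L^u_{\rm pot}(p)-L^u_{\rm pot}(n)+L^u_{\rm pot}(\Sigma^-)-L^u_{\rm pot}(\Sigma^+)+L^u_{\rm pot}(\Xi^0)-L^u_{\rm pot}(\Xi^-)=-2(C_\pi-C_K). \tag{26}$$

## V. Baryon Magnetic Moments

Return to the nucleon at arbitrary pion coupling, and adopt the additive ansatz $\mu=\sum_q\mu_q(\Delta q+L_q-L_{\bar q})$ of [4]. Equation (13b) gives

$$\mu_p+\mu_n=(\mu_u+\mu_d)\Delta\Sigma,\qquad \mu_p-\mu_n=(\mu_u-\mu_d)\big[g_A+2(L_{\bar d}-L_{\bar u})\big]. \tag{27}$$

In the isovector combination the cloud cannot raise $g_A$ above $5/3$, and it adds a positive orbital term bounded by (22). The opposite signs behind the cancellation found by Cheng and Li [20] thus persist to all orders. In the isoscalar combination the spin reduction has no orbital compensation.

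## VI. Discussions and Summary

The all-order statements are theorems about the Hamiltonian (2), and three limits on their use should be kept in mind.

- Kaons, $\eta$ mesons, pion self-interactions, recoil and gluons are absent from (2). Our positivity argument does not cover three flavors, so section IV is a first-order result.
- Counting the orbital motion of the lower Dirac component adds $\frac23g_A\int d^3r\,f_1^2$ to $L_{u-d}$. This leaves (20)–(22) intact, with $g_A$ defined as $\langle G^{z3}\rangle$. The sign of the total $L_{u-d}$, however, is proved only under assumption (iii).
- We have not proved $\Delta\Sigma>0$ at all couplings. Also, (5), (14) and the measured asymmetry give $\Delta\Sigma\simeq0.76$. No number of static pions can therefore explain the whole spin deficit.

In summary, two first-order predictions of the chiral quark model hold for the static pion cloud at any coupling: the sea orbits along the proton spin, and $\bar d>\bar u$. The negative isovector potential term, known previously from the large-$N_c$ mean field, also holds at $N_c=3$ with all pion fluctuations included. For $g_A=1.27$ its magnitude is fixed to within a factor of about 2.5.

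## Tables

**Table I.** The pairing classes. An entry $m\,(n_+,n_-;k_1,\dots)$ gives a configuration and its total weight $m$ over the six identifications. The last five columns are the weighted averages (15).

| Class | Pairing | Configurations | $g_A$ | $\Delta\Sigma$ | $w_0(0)$ | $w_+(0)$ | $w_-(0)$ |
|---|---|---|---|---|---|---|---|
| 1 | $(ee')(xy)(xy)(xy)$ | 64(0,0;1,1,1), 48(0,0;2,1), 8(0,0;3) | 0 | 0 | 21/5 | 0 | 0 |
| 2 | $(ee')(xx)(yy)(xy)$ | 32(0,0;2,1), 16(0,0;3) | 0 | 0 | 19/3 | 0 | 0 |
| 3 | $(ex)(e'y)(xy)(xy)$ | 16(1,0;1,1), 4(1,0;2), 8(2,0;1), 2(3,0) | 7/5 | 7/5 | 28/15 | 28/15 | 7/15 |
| 4 | $(ex)(e'y)(xx)(yy)$ | 8(1,0;2), 4(2,1) | 5/3 | 1 | 8/3 | 7/3 | 4/3 |
| 5 | $(ey)(e'x)(xy)(xy)$ | class 3 with $n_+\leftrightarrow n_-$ | 7/5 | −7/5 | 28/15 | 7/15 | 28/15 |
| 6 | $(ey)(e'x)(xx)(yy)$ | class 4 with $n_+\leftrightarrow n_-$ | 5/3 | −1 | 8/3 | 4/3 | 7/3 |
| 7 | $(ex)(e'x)(xy)(yy)$, and $x\leftrightarrow y$ | 8(1,1;1), 2(2,1), 2(1,2) | 7/3 | 0 | 2/3 | 17/6 | 17/6 |

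**Table II.** The first-order potential term (25).

| Baryon | $6L^u_{\rm pot}$ | $6L^d_{\rm pot}$ | $6L^s_{\rm pot}$ |
|---|---|---|---|
| $p$ | $-11C_\pi-4C_K$ | $11C_\pi+C_K$ | $3C_K$ |
| $\Sigma^+$ | $-4C_\pi-11C_K$ | $4C_\pi-C_K$ | $12C_K$ |
| $\Lambda$ | $6C_K$ | $6C_K$ | $-12C_K$ |
| $\Xi^0$ | $C_\pi+11C_K$ | $-C_\pi+4C_K$ | $-15C_K$ |
| $\Delta^{++}$ | $-9C_\pi-9C_K$ | $9C_\pi$ | $9C_K$ |
| $\Omega^-$ | $9C_K$ | $9C_K$ | $-18C_K$ |
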